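\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\enc[2]{\{#1\}_{#2}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\pub{\mathsf{pub}}
\newcommand\sign{\mathsf{sign}}
\newcommand\blind{\mathsf{blind}}
\newcommand\N{\mathcal N}
\newcommand\der{\Vdash_{\N}}
\newcommand\St{\mathit{St}}

\title{A Model Theoretic Analysis of Intruder Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tiu, Gor\'e and Dawson showed that intruder deduction, with blind signatures
and a disjoint combination of AC-convergent equational theories, reduces in
polynomial time to elementary deduction in the component theories. We give a
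short proof of this theorem in which no derivation is transformed. A
saturation procedure computes which members of a small set of messages the
intruder can obtain, and a countermodel shows that it misses none of them. The
countermodel consists of one free algebra for each theory, all placed on the
same carrier by a counting argument, together with a three-case definition of
the cryptographic constructors. The argument is the same for one theory as for
many. It also applies to theories without a convergent presentation, given
oracles for their word problems.

\medskip\noindent
\emph{Key words:} intruder deduction, AC-convergent theories, locality,
combination of theories.
\end{abstract}

\section{Introduction}

In the symbolic analysis of security protocols, messages are terms and the
abilities of an attacker are inference rules. The \emph{intruder deduction
problem} asks whether these rules produce a message $M$ from a finite set
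$\Gamma$ of observed messages. The rules of Dolev and Yao~\cite{DY} treat
cryptography as perfect. More realistic intruders may also use algebraic laws,
such as those of exclusive-or~\cite{CKRT,CS}, or the rule that removes the
blinding from a signed message~\cite{BC}:
\[
\frac{\Gamma\vdash \sign(\blind(M,R),K)\qquad \Gamma\vdash R}
     {\Gamma\vdash \sign(M,K)}\ .
\]
A derivation in such a system can pass through messages that have nothing to do
with $\Gamma$ or $M$. The main task in a decidability proof is to show that
these detours are never necessary, a property known as \emph{locality}.

Tiu, Gor\'e and Dawson~\cite{TGD} treat blind signatures together with any
disjoint combination of theories that are convergent modulo associativity and
commutativity (AC). Their main theorem reduces intruder deduction, in
polynomial time, to \emph{elementary deduction}, in which the intruder may only
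apply the function symbols of a single theory. To prove it they translate
natural deduction into a sequent calculus, show that variable abstraction
commutes with rewriting, eliminate cuts, and permute rules into a linear normal
form. They then revisit these steps for combinations of theories.

Here we prove the same theorem by building a model. Suppose that the rules,
restricted to a small set $S$ of messages, yield exactly the subset $K$. To see
that the unrestricted rules yield no other member of $S$, it suffices to embed
$S$ in \emph{some} model of the equations that has a subset $D$, closed under
the rules, with $D\cap S=K$. For a single theory, a free algebra and the
subalgebra generated by $K$ will do. After padding with fresh names, these
algebras all have countably many known elements outside $S$ and countably many
unknown ones. They can therefore be identified as sets, as in the Nelson--Oppen
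method~\cite{NO,TH}. The constructors need not be injective in the model, so
outside $S$ we let them take just two values. At no point do we have to examine
how the equations of different theories interact.

Section~\ref{sec:intruder} defines the problem. Section~\ref{sec:model}
constructs the model, and Section~\ref{sec:dec} derives the polynomial
reduction. These sections use no result of~\cite{TGD}.
Section~\ref{sec:general} removes the convergence assumption, and
Section~\ref{sec:rel} discusses earlier work.

\section{Intruder deduction under disjoint AC-convergent theories}
\label{sec:intruder}

We work in the setting of~\cite{TGD}. The \emph{constructors} are the unary
symbol $\pub$ and the binary symbols $\sign$, $\blind$, $\pair\cdot\cdot$ and
$\enc\cdot\cdot$. Fix finite signatures $\Sigma_1,\dots,\Sigma_n$ that are
pairwise disjoint and contain no constructor. A \emph{message} is a ground term
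built from all these symbols and a countably infinite set of \emph{names}. An
\emph{$i$-term} is a message built from $\Sigma_i$ and names only. An
\emph{$i$-context} is a term built from $\Sigma_i$ and zero or more holes; it
contains no names.

For each $i$ we have a set $E_i$ of equations over $\Sigma_i$ and variables. It
is presented by a rewrite system that is terminating and confluent modulo AC of
some binary symbols of $\Sigma_i$. As usual, no left-hand side is a variable,
and each variable on the right of a rule occurs on its left. We write
$\approx_i$ for equality of $i$-terms modulo $E_i$, $\approx_E$ for equality of
messages modulo $E=E_1\cup\dots\cup E_n$, and $\equiv$ for equality modulo AC
alone. The sign $=$ denotes syntactic identity. A message is \emph{normal} if
no rule of any of the systems applies to it modulo AC.

Equalities and rewrite steps are preserved when names are replaced by terms.
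Names are normal, and rewriting introduces no new name. So convergence gives
the following two facts.
\begin{itemize}
\item[(F1)] If $u$ and $v$ are normal $i$-terms and $u\approx_i v$, then
$u\equiv v$.
\item[(F2)] If $u$ is a normal $i$-term and $u\approx_i v$, then every name in
$u$ occurs in $v$. In particular, a name is not $\approx_i$-equal to any
$i$-term in which it does not occur.
\end{itemize}

\begin{figure}[t]
\begin{gather*}
\frac{}{M}\ \mathit{id}\ (M\in\Gamma)
\qquad
\frac{M_1\ \cdots\ M_k}{f(M_1,\dots,M_k)}\ f_I\ (f\in\Sigma_1\cup\dots\cup\Sigma_n)
\qquad
\frac{N}{M}\ {\approx}\ (M\approx_E N)
\\[1.5ex]
\frac{M\quad N}{c(M,N)}\ c_I\ (c\text{ a binary constructor})
\qquad
\frac{\pair MN}{M}\ p_E
\qquad
\frac{\pair MN}{N}\ p_E
\qquad
\frac{\enc MN\quad N}{M}\ e_E
\\[1.5ex]
\frac{\sign(M,N)\quad\pub(N)}{M}\ \sign_E
\qquad
\frac{\blind(M,N)\quad N}{M}\ \blind_{E1}
\qquad
\frac{\sign(\blind(M,R),N)\quad R}{\sign(M,N)}\ \blind_{E2}
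\end{gather*}
\caption{The natural deduction system $\N$ of~\cite{TGD}. The prefix
``$\Gamma\vdash$'', common to all premises and conclusions, is omitted.}
\label{fig:nat}
\end{figure}

The intruder is described by the system $\N$ in Figure~\ref{fig:nat}. We write
$\Gamma\der M$ when $M$ is derivable from $\Gamma$, and we call the rules in
the last two rows \emph{constructor rules}. No rule introduces $\pub$.

\begin{defi}
Let $\Delta\cup\{u\}$ be a finite set of $i$-terms. We write
$\Delta\Vdash_i u$ if $u\approx_i C[u_1,\dots,u_k]$ for some $i$-context $C$
and some $u_1,\dots,u_k\in\Delta$. Deciding this relation is the
\emph{elementary deduction problem} for $E_i$.
\end{defi}

The definition in~\cite{TGD} also admits inputs with symbols from outside
$\Sigma_i$. A reduction to the restricted problem above is in particular a
reduction to that one.

As in~\cite{TGD}, the messages in $\Gamma\cup\{M\}$ are assumed normal, terms
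are stored as directed acyclic graphs with maximal sharing, and size is the
number of nodes. The size of an instance of intruder deduction is the
cardinality of the \emph{saturated set}
\[
\St=\{\text{subterms of }\Gamma\cup\{M\}\}\ \cup\
\{\sign(u,v)\mid u,v\text{ proper subterms of }\Gamma\cup\{M\}\},
\]
which is at most quadratic in the number of distinct subterms.

\section{Countermodels for $\N$}
\label{sec:model}

\subsection{Abstraction and closed sets}

\begin{defi}\label{def:local}
A finite set $S$ of normal messages is \emph{local} if
\begin{itemize}
\item[(S1)] every subterm of a member of $S$ is in $S$;
\item[(S2)] $\sign(\blind(u,r),v)\in S$ implies $\sign(u,v)\in S$;
\item[(S3)] no two distinct members of $S$ are related by $\equiv$.
\end{itemize}
\end{defi}

Fix a local set $S$, and choose distinct fresh names $\nu_s$ for $s\in S$. The
\emph{$i$-abstraction} of $s\in S$ is the $i$-term
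\[
s^i=\begin{cases}
f(s_1^i,\dots,s_k^i)&\text{if }s=f(s_1,\dots,s_k)\text{ with }f\in\Sigma_i,\\
\nu_s&\text{otherwise.}
\end{cases}
\]
For $K\subseteq S$ put $K^i=\{s^i\mid s\in K\}$. Replacing every $\nu_t$ by $t$
turns $s^i$ back into $s$. Since $s$ is normal, it follows that $s^i$ is
normal.

\begin{defi}
A set $K\subseteq S$ is \emph{closed} if it contains every $s\in S$ such that
\begin{itemize}
\item[(K1)] $s$ is the conclusion of a constructor rule whose premises are in
$K$, or
\item[(K2)] $K^i\Vdash_i s^i$ for some $i$.
\end{itemize}
\end{defi}

\subsection{The model}

Fix a closed set $K$. Let $P$ and $Q$ be disjoint infinite sets of names that
avoid $S$ and all the $\nu_s$. The carrier $U$ of the model, and its set $D$ of
known elements, are
\[
U=S\cup P\cup Q,\qquad D=K\cup P .
\]
Thus $D\cap S=K$. We first interpret each signature $\Sigma_i$ separately.

\begin{lem}\label{lm:theory}
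For each $i$ there are operations $f^U$ on $U$, for $f\in\Sigma_i$, that
satisfy $E_i$, preserve $D$, and obey $f^U(s_1,\dots,s_k)=f(s_1,\dots,s_k)$
whenever the latter term is in $S$.
\end{lem}

\begin{proof}
Let $A$ be the algebra of $i$-terms modulo $\approx_i$, and let $B$ be the
subalgebra generated by the classes of $K^i\cup P$. Define $h:S\to A$ by
$h(s)=[s^i]$. We make three observations.
\begin{enumerate}
\item \emph{The map $h$ is injective.} If $s^i\approx_i t^i$, then
$s^i\equiv t^i$ by (F1). Undoing the abstraction gives $s\equiv t$, so $s=t$ by
(S3).

\item \emph{We have $h(s)\in B$ if and only if $s\in K$.} One direction is
immediate. For the other, let $s^i\approx_i C[u_1,\dots,u_k]$ with each
$u_j\in K^i\cup P$. No name of $P$ occurs in $s^i$ or in $K^i$. Replacing these
names by a member of $K^i$ therefore shows that $K^i\Vdash_i s^i$. (If $K$ is
empty, then $s^i$ contains no name by (F2), so it is itself an $i$-context, and
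again $K^i\Vdash_i s^i$.) Hence $s\in K$ by (K2).

\item \emph{The sets $B\setminus h(S)$ and $A\setminus(B\cup h(S))$ are
countably infinite.} The algebra $A$ is countable. By (F2), the names in
$P\cup Q$ have distinct classes, all outside $h(S)$, and those in $Q$ have
classes outside $B$. Those in $P$ have classes in $B$.
\end{enumerate}
By (1) and (3), $h$ extends to a bijection $h:U\to A$ that maps $P$ onto
$B\setminus h(S)$ and $Q$ onto $A\setminus(B\cup h(S))$. By (2), $h(D)=B$. Put
\[
f^U(x_1,\dots,x_k)=h^{-1}\bigl(f^A(h(x_1),\dots,h(x_k))\bigr).
\]
These operations satisfy $E_i$ because $A$ does, and they preserve $D$ because
$B$ is a subalgebra. If $s=f(s_1,\dots,s_k)\in S$, then
$f^A(h(s_1),\dots,h(s_k))=[f(s_1^i,\dots,s_k^i)]=h(s)$, which is the last
claim.
\end{proof}

Next we interpret the constructors. Fix $p\in P$ and $q\in Q$. For a
constructor $c$ and a tuple $\vec x$ of elements of $U$, define
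\[
c^U(\vec x)=\begin{cases}
c(\vec x)&\text{if the term }c(\vec x)\text{ is in }S,\\
p&\text{if }c(\vec x)\notin S,\ c\neq\pub,\text{ and all of }\vec x\text{ lie in }D,\\
q&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lm:constr}
Under this interpretation, $D$ is closed under the constructor rules.
\end{lem}

\begin{proof}
Since $q\notin D$ and $D\cap S=K$, the definition shows that for binary $c$,
\begin{equation}\label{eq:cases}
c^U(x,y)\in D\quad\text{implies}\quad x,y\in D\ \text{ or }\ c(x,y)\in K .
\end{equation}
It also shows that $\pub^U(y)\in D$ implies $\pub(y)\in K$.
\begin{itemize}
\item \emph{The rule $c_I$.} Let $x,y\in D$. If $c(x,y)\notin S$, then
$c^U(x,y)=p\in D$. Otherwise $x,y\in D\cap S=K$ by (S1), and $c(x,y)\in K$ by
(K1).

\item \emph{The rules $p_E$, $e_E$, $\sign_E$ and $\blind_{E1}$.} The first
premise has the form $c^U(x,y)\in D$, and the conclusion is $x$ or $y$. By
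\eqref{eq:cases} we may assume that $c(x,y)\in K$, so $x,y\in S$. The second
premise, if present, is $y\in D$ or $\pub^U(y)\in D$. It gives $y\in K$ or
$\pub(y)\in K$ respectively. So the conclusion is in $K$ by (K1).

\item \emph{The rule $\blind_{E2}$.} Let $b=\blind^U(x,r)$, and suppose that
$\sign^U(b,y)\in D$ and $r\in D$. If $b,y\in D$, then $x\in D$ by closure under
$\blind_{E1}$, and $\sign^U(x,y)\in D$ by closure under $c_I$. Otherwise
$\sign(b,y)\in K$ by \eqref{eq:cases}. Then $b\in S$, so $b$ is neither $p$ nor
$q$, and must be the term $\blind(x,r)$. Hence $r\in D\cap S=K$, and
$\sign(x,y)\in S$ by (S2). By (K1), $\sign^U(x,y)=\sign(x,y)\in K$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Locality]\label{thm:local}
Let $S$ be local, let $\Gamma\subseteq S$, and let $K$ be the least closed set
containing $\Gamma$. For every $s\in S$, we have $\Gamma\der s$ if and only if
$s\in K$.
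\end{thm}

\begin{proof}
The derivable members of $S$ form a closed set. This is clear for (K1). For
(K2), undoing the abstraction in $s^i\approx_i C[s_1^i,\dots,s_k^i]$ gives
$s\approx_E C[s_1,\dots,s_k]$, so $s$ follows from the $s_j$ by the rules $f_I$
and $\approx$. Thus every member of $K$ is derivable.

For the converse, equip $U$ with the operations of Lemma~\ref{lm:theory} for
all $i$, and with the operations $c^U$. The signatures are disjoint, so each
symbol is interpreted exactly once, and the resulting algebra satisfies $E$.
Interpret each name in $S$ as itself and every other name as $q$. Every message
now has a value in $U$. By induction on terms, each member of $S$ is its own
value.

Every message derivable from $\Gamma$ has its value in $D$, by induction on the
derivation. The rule $\mathit{id}$ is covered by $\Gamma\subseteq D$, the rule
$f_I$ by Lemma~\ref{lm:theory}, and the constructor rules by
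Lemma~\ref{lm:constr}. The rule $\approx$ does not change the value. So a
derivable $s\in S$ lies in $D\cap S=K$.
\end{proof}

\section{Saturation and decidability}
\label{sec:dec}

It remains to find a local set for a given instance. We obtain one from $\St$
by merging terms that are equal modulo AC.

\begin{lem}\label{lm:merge}
Let $m=\#\St$. In time polynomial in $m$ one can compute a local set $S$ with
$\#S\le m$, and for each $t\in\St$ a term $\bar t\in S$ with $\bar t\equiv t$.
\end{lem}

\begin{proof}
The members of $\St$ are normal, since a redex of $\sign(u,v)$ lies inside $u$
or $v$. Clearly $\St$ satisfies (S1). It satisfies (S2) because, if
$\sign(\blind(u,r),v)\in\St$, then $u$ and $v$ are proper subterms of
$\Gamma\cup\{M\}$.

Start with $S=\emptyset$ and visit the members of $\St$, arguments first. At
$t=f(t_1,\dots,t_k)$ form $t'=f(\bar t_1,\dots,\bar t_k)$; at a name let
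$t'=t$. If $t'\equiv s$ for some $s\in S$, put $\bar t=s$. Otherwise add $t'$
to $S$ and put $\bar t=t'$. The final set $S$ satisfies (S1) and has exactly
one member in each $\equiv$-class that meets $\St$, and no other members. This
gives (S3), normality, and the size bound. If $\sign(\blind(u,r),v)\in S$, then
(S2) for $\St$ shows that some member of $S$ is $\equiv\sign(u,v)$. By (S1) and
(S3) its arguments are $u$ and $v$ themselves. So $S$ satisfies (S2).

To test $t'\equiv s$, store with each term headed by an AC symbol $\oplus$ the
multiset of its maximal subterms not headed by $\oplus$. The multiplicities are
at most $2^m$ and are written in binary. By (S3), the test amounts to comparing
the head symbols, and then either these multisets or, for a non-AC head, the
argument lists.
\end{proof}

\begin{thm}\label{thm:main}
Intruder deduction under $E=E_1\cup\dots\cup E_n$ is polynomially reducible to
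elementary deduction in $E_1,\dots,E_n$. More precisely, $\Gamma\der M$ can be
decided in time polynomial in $m=\#\St$, with $O(m^2)$ queries to the relations
$\Vdash_i$, each on normal terms and of size at most $m$. Hence, if every
$\Vdash_i$ is decidable in time $O(g(m))$ with $g$ nondecreasing, then
$\Gamma\der M$ is decidable in time $O(m^k g(m))$ for a constant $k$.
\end{thm}

\begin{proof}
Compute $S$ by Lemma~\ref{lm:merge}, and let
$\bar\Gamma=\{\bar t\mid t\in\Gamma\}$. By the rule $\approx$, $\Gamma\der M$
holds if and only if $\bar\Gamma\der\bar M$. Start with $K=\bar\Gamma$. In each
round, add to $K$ all $s\in S$ that satisfy (K1) or (K2), and stop when nothing
is added. The result is the least closed set containing $\bar\Gamma$. By
Theorem~\ref{thm:local}, the answer is positive exactly when $\bar M\in K$.

There are at most $m+1$ rounds. Each inspects $O(m^3)$ instances of constructor
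rules and makes at most $nm$ queries $K^i\Vdash_i s^i$. All the subterms of a
query lie in $S^i$, so its size is at most $m$.
\end{proof}

The case $n=1$ is the reduction of~\cite[Section~4]{TGD}, and the general case
is that of~\cite[Section~5]{TGD}. When there are no equational symbols, no
queries are needed, and deduction with blind signatures is decided in
polynomial time.

\begin{exa}\label{ex:xor}
Let $E_1$ be the theory of exclusive-or $\oplus$, and let $E_2$ be the empty
theory of a unary symbol $\mathsf h$. Take
$\Gamma=\{\sign(\blind(a,r),k),\ \pub(k),\ r\oplus b,\ b\}$ and
$M=\mathsf h(a)$. The query $K^1\Vdash_1\nu_r$ succeeds and adds $r$. Then (K1)
adds $\sign(a,k)$, and next $a$. Finally the query
$K^2\Vdash_2\mathsf h(\nu_a)$ adds $M$.
\end{exa}

\begin{rem}
In~\cite{TGD} the reduction is phrased for linear sequent calculi and carried
over to $\N$ by equivalence results. We have stated it for $\N$ directly, since
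$\N$ defines the problem. This also avoids a small difficulty. The analytic
cuts of~\cite{TGD} are restricted to \emph{factors}, and names are not factors
there. With the theories of Example~\ref{ex:xor}, the judgment
$a\oplus b,\,b\vdash\mathsf h(a)$ is derivable in $\N$. Yet it has no factor
and is not elementary in either theory, so the cut-free calculus
of~\cite[Section~5]{TGD}, read literally, does not derive it. Condition (K2)
ranges over all of $S$, names included.
\end{rem}

\section{Theories without convergent presentations}
\label{sec:general}

The model makes so little use of rewriting that convergence can be dropped.
This section is not needed for Theorem~\ref{thm:main}.

\begin{thm}
Let $E_1,\dots,E_n$ be arbitrary equational theories over
$\Sigma_1,\dots,\Sigma_n$, none of which identifies two distinct names. For
nonempty $\Gamma$ and arbitrary messages, $\Gamma\der M$ is decidable in
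polynomial time with oracles for the relations $\Vdash_i$ and $\approx_i$.
\end{thm}

\begin{proof}
The second sentence of (F2) still holds. Indeed, if $a\approx_i u$ and the name
$a$ does not occur in $u$, then substituting for $a$ shows that all names are
$\approx_i$-equal to $u$. In Definition~\ref{def:local}, drop normality and
replace (S3) by
\begin{itemize}
\item[(S3$'$)] $s^i\not\approx_i t^i$ for all $i$ and all distinct $s,t\in S$.
\end{itemize}
This is observation (1) of Lemma~\ref{lm:theory}. The only other use of
convergence in Section~\ref{sec:model} was for empty $K$, so
Theorem~\ref{thm:local} holds for nonempty $\Gamma$.

To construct $S$, run the merging procedure of Lemma~\ref{lm:merge} on the
subterms of $\Gamma\cup\{M\}$, replacing the test $t'\equiv s$ by
``$(t')^i\approx_i s^i$ for some $i$''. This gives a set $S_0$ that satisfies
(S1) and (S3$'$), with $\bar t\approx_E t$ for every subterm $t$. Let
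$S=S_0\cup\{\sign(u,v)\mid u,v\in S_0\}$. Then (S1) and (S2) hold. The
$i$-abstraction of a term in $S\setminus S_0$ is a name that occurs in no other
member of $S^i$, so (S3$'$) persists. Now saturate as in
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and related work}
\label{sec:rel}

The reduction of intruder deduction to elementary deduction rests on one
bijection for each theory (Lemma~\ref{lm:theory}) and one inspection of the
constructor rules (Lemma~\ref{lm:constr}). The only induction on derivations is
the one that evaluates a derivation in the model.

The theorem, the notion of elementary deduction and the set $\St$ are due to
Tiu, Gor\'e and Dawson~\cite{TGD}, who take the blind signature rules from
Bernat and Comon-Lundh~\cite{BC}. The closest other result is that of Arnaud,
Cortier and Delaune~\cite{ACD}, who combine deduction procedures for disjoint
theories with explicit destructors and do not require convergence. Our
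saturation loop is essentially theirs. Their proof builds on Chevalier and
Rusinowitch~\cite{CR}, and establishes locality by analysing how alien subterms
behave under normalisation in the combined theory. That analysis, like cut
elimination in~\cite{TGD}, is the step that the model replaces. Ayala-Rinc\'on,
Fern\'andez and Nantes-Sobrinho~\cite{AFN} address the complementary task of
solving the elementary problems, and apply the reduction of~\cite{TGD} to blind
signatures.

The ingredients of our proof are known from automated deduction. Abstraction of
alien subterms is standard in the combination of unification
algorithms~\cite{BS}. Identifying the carriers of models of disjoint theories
is the basis of the Nelson--Oppen method~\cite{NO,TH}. Its extension to
theories that share predicates, here the single predicate $D$, is studied
in~\cite{TR,WPK}. Locality in the sense of McAllester~\cite{McA} was related to
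the embedding of partial models into total ones by Ganzinger~\cite{Gan}; see
also Sofronie-Stokkermans~\cite{Sof}. Lemma~\ref{lm:constr} is an embedding of
this kind. What we add is the application of these ideas to the theorem
of~\cite{TGD}, of which we know no earlier proof by a model construction.

We have not treated the separate result of~\cite[Section~6]{TGD} on
deducibility constraints for Dolev--Yao intruders. As in~\cite{TGD},
disjointness is essential to our argument, so equations that involve the
constructors, such as those of homomorphic encryption, are outside its scope.

\end{document}
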